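# A point-mass perturbation theory for orthogonal polynomials: Applications to the Lanczos algorithm on the Anderson model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the asymptotics of the Lanczos coefficients $a_n,b_n$ of the Anderson model on $\mathbb Z^d$, started at a lattice site, in every dimension $d\ge2$ and at every disorder strength. For a Gaussian potential of variance $\lambda^2$ we prove that $a_n=o(\sqrt{\log n})$ and $b_n\sim\lambda\sqrt{(d-1)(\log n)/2}$ in probability, and that almost sure convergence fails. For bounded potentials we prove that the spectral measure is almost surely regular in the sense of Stahl and Totik. This gives convergence of the coefficients along a set of density one, and the exact rate of the conjugate gradient algorithm.

These matrices need not satisfy a local law, and their spectral measures may be pure point. In place of a comparison with a limiting density, we use an inequality for orthogonal polynomials under the successive addition of point masses.

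## 1. Introduction

We study the Lanczos algorithm, in exact arithmetic, on the Anderson model
$$H=A+V\quad\text{on }\ell^2(\mathbb Z^d).$$
Here $A$ is the adjacency operator and the $V_x$ are independent and identically distributed. Started at the coordinate vector $\mathbf f_0$, the algorithm computes the coefficients in the recurrence
$$xp_n=b_np_{n+1}+a_np_n+b_{n-1}p_{n-1}$$
for the orthonormal polynomials of the spectral measure $\mu$ of $(H,\mathbf f_0)$.

Ding and Trogdon [DT] analyzed this algorithm, and the conjugate gradient algorithm (CGA), on $N\times N$ sample covariance matrices for $n\ll N^{1/6}$ steps. They compare $\mu$ with a smooth deterministic measure by means of a local law. Krylov methods, however, are mainly used on sparse matrices with an underlying geometry, and $H$ is the basic random matrix of this kind. Its spectral measure stays random as the volume grows, so there is no deterministic measure to compare with.

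### 1.1. Recurrence coefficients without a limiting density

Running Lanczos on $H$ from one site is the recursion method of Haydock, Heine and Kelly [HHK]. The resulting continued fraction is commonly closed by assuming that the coefficients settle to constants. Magnus [Ma] raised the question of how localization affects them.

The classical tool for proving such convergence is Rakhmanov's theorem [Ra], greatly extended by Remling [Re]. It requires an almost everywhere positive density on the spectrum. The Anderson model does not have one: its spectrum is pure point at extreme energies, and everywhere at large disorder [AM, AW]. Nor is convergence a general consequence of randomness. On the half-line, $a_n=V_n$.

### 1.2. Some related work

Gaussian invariant ensembles have explicit tridiagonal models [DE]. For other dense matrices, growing numbers of steps are treated in [DT, CT], and Kwak [Kw] recently obtained the stochastic Airy limit of the Lanczos matrix of a Wigner matrix. Garza-Vargas and Kulkarni [GK] treat general matrices with a random starting vector and few steps. Our picture of eigenvalues being captured by the Krylov space comes from the potential theory of Kuijlaars and Beckermann [Ku, BK].

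We know of no earlier rigorous large-$n$ limit for the Lanczos coefficients of the Anderson model with $d\ge2$. The recent preprints [OA] concern the spectral type of the model, which we do not need to know.

### 1.3. An overview of main results

The main result is Theorem 4.1. If $V_x\sim\mathcal N(0,\lambda^2)$, then for all $d\ge2$ and $\lambda>0$,
$$\frac{a_n}{\sqrt{\log n}}\to0,\qquad \frac{b_n}{\sqrt{\log n}}\to\lambda\sqrt{\frac{d-1}{2}}\qquad\text{in probability}.$$
The factor $d-1$ has a simple origin. After $n$ steps the algorithm has seen about $n^d$ sites, and about $n^{d-a}$ of them have $|V_x|>\lambda\sqrt{2a\log n}$. If $a>d-1$, a polynomial of degree $n$ can vanish at all the corresponding eigenvalues at negligible cost. The remaining eigenvalues form an effective band.

For bounded potentials, Theorem 3.3 gives convergence to the values dictated by the spectral edges, along a set of density one. It also shows that the Chebyshev bound for CGA has the exact exponential rate.

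Convergence for all $n$ requires more, since a deterministic measure can have a defect in its Jacobi matrix at any prescribed place. Our argument has three parts.

1. If many point masses are added outside the band, and the Christoffel function on the band changes little, then most intermediate measures are nearly reflectionless at degree $n$ (Section 2).
2. Because $d\ge2$, the band contains so many atoms that the Christoffel function does change little (Proposition 4.2).
3. Distant large values of $V$ act on $\mu$ as independent point masses (Proposition 4.3). Their number fluctuates, so $\mu$ behaves like a typical intermediate measure.

The first part is modeled on Kotani's argument [Ko], with the addition of a mass replacing the shift. The third uses the idea of [DT] of comparing Stieltjes transforms on a contour.

**Conventions.** We write $L=\log n$, and $|x|$ for the $\ell^1$ norm on $\mathbb Z^d$. An event holds *with high probability* (w.h.p.) if its probability tends to one. It holds *with overwhelming probability* (w.o.p.) if it fails with probability $O(n^{-D})$ for every $D$, uniformly in the parameters. Constants $c,C>0$ may depend on all fixed parameters.

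## 2. Orthogonal polynomials and their perturbations by point masses

In this section measures are positive, finitely supported in $[-2,2]$, and have more than $m+1$ atoms. Let $\mathcal P_m$ be the space of polynomials of degree less than $m$. Let $\mathcal J$ be the Jacobi matrix of a measure $\nu$, and $\mathcal J_m$ its upper-left $m\times m$ block. Define
$$K_m(z;\nu)=\sum_{k<m}|p_k(z)|^2=\max_{p\in\mathcal P_m}\frac{|p(z)|^2}{\|p\|_{L^2(\nu)}^2},\qquad d\varrho_m=K_m\,d\nu,\tag{2.1}$$
$$\Psi_m(z;\nu)=\int\frac{d\varrho_m(x)}{x-z},\qquad \mathsf m_k(z;\nu)=\int\frac{p_k(x)^2\,d\nu(x)}{x-z}.$$
By (2.1), $K_m$ decreases when $\nu$ increases. The measure $\varrho_m$ has mass $m$. We call its mass at an atom $w\delta_E$ of $\nu$ the *occupation* of that atom. Again by (2.1),
$$\varrho_m(\{E\})=\frac1{1+e^{-\vartheta_m(E;\nu)}},\qquad \vartheta_m(E;\nu):=\log\big[wK_m(E;\nu-w\delta_E)\big].\tag{2.2}$$
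When $r$ point masses are added, every other atom loses occupation. The total loss is at most $r$, and $\varrho_m$ changes by at most $2r$ in total variation.

The recurrence relation gives
$$K_m(z)=|b_{m-1}p_m(z)|^2\,\|(\mathcal J_m-z)^{-1}e_{m-1}\|^2.\tag{2.3}$$
Also $K_m(E)\le K_m(E+i\eta)$, because each $p_k$ has real zeros.

**Lemma 2.1.** *Let $z=E+i\eta$ with $|z|\le4$ and $0<\eta\le1$.*

(a) *There is a constant $c_{\nu,m}$ such that, with an absolute implied constant,*
$$\log K_m(z)=c_{\nu,m}+2\int\log|z-x|\,d\varrho_m(x)+O(\log(2/\eta)).$$

(b) *If $\operatorname{dist}(E,\operatorname{supp}\nu)\ge s\ge4m\eta$, then $K_m(z)\le8mK_m(E)$.*

*Proof.* (a) By the Schur complement formula, the upper-left block of $(\mathcal J-z)^{-1}$ differs from $(\mathcal J_m-z)^{-1}$ by a rank-one matrix of norm at most $\min(2/\eta,4/\eta^3)$. Taking traces bounds $|\Psi_m+p_m'/p_m|$ by the same quantity, for all $\eta>0$. Integrate down a vertical ray from infinity and use (2.3), whose last factor lies in $[1/36,\eta^{-2}]$.

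(b) Each $p_k$ has at most one zero in $(E-s,E+s)$. The zeros at distance at least $s/2$ from $E$ together contribute a factor at most $2$ to $|p_k(z)/p_k(E)|^2$. If there is a zero $\xi$ with $|\xi-E|<s/2$, then $q=p_k/(x-\xi)$ has norm at most $2/s$. In that case $|p_k(z)|^2\le2s^2|q(E)|^2\le8K_m(E)$. Sum over $k$. ∎

### 2.1. An inequality along a chain of measures

**Proposition 2.2.** *Let $\nu_0\le\dots\le\nu_r$, each measure being obtained from the previous one by adding one point mass. Fix $z=E+i\eta$ with $\eta>0$, and fix $\tau\in(0,1)$. Put*
$$\Delta_k=2\eta|\Psi_m(z;\nu_k)-\Psi_m(z;\nu_{k-1})|,\qquad \mathcal B=\{k\ge1:\sin\arg\mathsf m_{m-1}(z;\nu_k)\le1-\tau\}.$$
*Then*
$$\frac\tau2\sum_{k\in\mathcal B}\min\Big(\Delta_k,\frac\tau2\Big)\le\log\frac{K_m(z;\nu_0)}{K_m(z;\nu_r)}-2\eta|\Psi_m(z;\nu_0)-\Psi_m(z;\nu_r)|+2.\tag{2.4}$$

*Proof.* Raise the masses continuously, one after another. A dot denotes the derivative with respect to the current mass, located at $t$.

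Let $\mathsf k(x,y)=\sum_{j<m}p_j(x)p_j(y)$ and $f(x)=(x-z)^{-1}$. Let $h$ be $f$ minus its projection on $\mathcal P_m$. Put $K=K_m(z)$ and $K^+=\|h\|^2$. Differentiating the inverse Gram matrix gives $\dot{\mathsf k}(x,y)=-\mathsf k(x,t)\mathsf k(t,y)$. We then have
$$\dot K=-|\mathsf k(z,t)|^2,\qquad \dot K^+=|h(t)|^2,\qquad \dot\Psi_m=\mathsf k(z,t)h(t).$$
The second identity holds because $K^+=\min_{p\in\mathcal P_m}\|f-p\|^2$. For the third, note that $\dot\Psi_m$ is the functional $\phi\mapsto\phi(t)-\int\mathsf k(x,t)\phi(x)\,d\nu$ evaluated at $\mathsf k(\cdot,t)f$. This functional vanishes on $\mathcal P_m$, and $(\mathsf k(\cdot,t)-\mathsf k(z,t))f\in\mathcal P_m$.

Set $\mathsf T=2\eta\sqrt{KK^+}$. Let $c_j=\int p_jf\,d\nu$, $\zeta_-=p_m(z)/p_{m-1}(z)$ and $\zeta_+=c_m/c_{m-1}$. Since $K^+=\sum_{j\ge m}|c_j|^2$, Green's identity and the Wronskian give
$$\eta K=b_{m-1}|p_{m-1}|^2\operatorname{Im}\zeta_-,\qquad \eta K^+=-b_{m-1}|c_{m-1}|^2\operatorname{Im}\zeta_+,$$
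$$\mathsf m_{m-1}=p_{m-1}c_{m-1}=\frac1{b_{m-1}(\zeta_+-\zeta_-)}.$$
Therefore
$$\mathsf T=\frac{2\sqrt{-\operatorname{Im}\zeta_-\operatorname{Im}\zeta_+}}{|\zeta_--\zeta_+|}\le\sin\arg\mathsf m_{m-1}\le1.$$

Let $v=-\log K$ and $v^+=\log K^+$, both increasing. Define a clock by $d\mathcal L=\frac12\mathsf T(dv+dv^+)$. Since $d\mathsf T=\frac12\mathsf T(dv^+-dv)$, we have
$$|d\mathsf T|\le d\mathcal L=\mathsf T\,dv+d\mathsf T,\qquad 2\eta|\dot\Psi_m|=\mathsf T\sqrt{\dot v\,\dot v^+}\le\dot{\mathcal L}.$$
It follows that $(2-\mathsf T)\,d\mathcal L\le dv+d(2\mathsf T-\mathsf T^2/2)$. Hence $\int(1-\mathsf T)\,d\mathcal L$ is at most the right side of (2.4).

A step $k\in\mathcal B$ lasts at least $\Delta_k$ units of the clock. During its last $\min(\Delta_k,\tau/2)$ units, $1-\mathsf T\ge\tau/2$. ∎

The next lemma bounds the right side of (2.4). The measures may depend on $n$.

**Lemma 2.3.** *Let $I\subset[-1,1]$ be a fixed finite union of intervals, let $\eta_0=n^{-C}$, and let $r/L\to\infty$. Suppose $\nu''$ is obtained from $\nu'$ by adding at most $r$ point masses, and put $u=\log[K_m(\cdot;\nu')/K_m(\cdot;\nu'')]$. Assume that $u(E+i\eta_0)=o(r)$ outside a subset of $I$ of measure $o(1)$.*

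(a) *We have $u(E+i\eta_0)\le CrL$ for all $|E|\le2$.*

(b) *For fixed $E$ in the interior of $I$, fixed small $\eta>0$, and $z=E+i\eta$,*
$$u(z)-2\eta|\Psi_m(z;\nu')-\Psi_m(z;\nu'')|\le(C_E\eta^3+o(1))\,r.$$

*Proof.* By Lemma 2.1(a), $u=U+O(L)$ for $\eta_0\le\operatorname{Im}z\le1$, where
$$U(z)=c_n+2\int\log|z-x|\,d(\varrho_m'-\varrho_m'')(x).$$
The integral has norm $O(r)$ in $L^1(I+i\eta_0)$, so the hypothesis forces $c_n=O(r)$. This proves (a).

For (b), pass to a subsequence along which $c_n/r$ and $(\varrho_m'-\varrho_m'')/r$ converge. Let $U_\infty$ be the resulting limit of $U/r$. The function $\log|\cdot+i\eta-x|$ depends continuously on $(x,\eta)\in[-2,2]\times[0,1]$ as an element of $L^1(I)$. Hence $U_\infty=0$ a.e. on $I$, and $U_\infty(\cdot+i\eta)\to0$ in $L^1(I)$ as $\eta\downarrow0$.

The odd reflection of $U_\infty$ is therefore harmonic near $E$, with bounded local $L^1$ norm. Thus $U_\infty-\eta\partial_\eta U_\infty=O_E(\eta^3)$. Finally, $\partial_\eta U=2\operatorname{Im}[\Psi_m(z;\nu')-\Psi_m(z;\nu'')]$. ∎

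## 3. Algorithmic applications: Bounded potentials

### 3.1. Estimates valid at every disorder

The coefficients $a_k,b_k$ with $k\le n+5$ depend only on the potential in $\mathbb B=[-2n,2n]^d\cap\mathbb Z^d$. In all proofs we restrict $H$ to $\mathbb B$ and put $N=|\mathbb B|$. Let $G=(H-z)^{-1}$, and let $\mu_x$ be the spectral measure of $\mathbf f_x$. Thus $\mu=\sum_jw_j\delta_{E_j}$, where $w_j=\psi_j(0)^2$ and the $\psi_j$ are normalized eigenvectors.

To allow for rescaling, in this subsection let $H=\beta A+V$ with $1/L\le\beta\le1$. Assume that the $V_x$ are independent, have densities bounded by $\rho\le L$, and satisfy $|V_x|\le L$ w.o.p. We use two standard facts; see [AW].

- **Spectral averaging.** If a set $\mathcal E\subset\mathbb R$ is independent of $V_x$, then $\mathbb E\mu_x(\mathcal E)\le\rho\,\mathbb E|\mathcal E|$. In particular, Wegner's estimate $\|G(E)\|\le e^{L^2}$ holds w.o.p. for fixed real $E$, also on subsets of $\mathbb B$.
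- **Minami's estimate** [Mi]. For $\operatorname{Im}z>0$, we have $\mathbb E\det[\operatorname{Im}G(a,b;z)]_{a,b\in\{x,y\}}\le\pi^2\rho^2$. An interval $J$ contains two eigenvalues with probability at most $C(\rho N|J|)^2$. Thus the eigenvalues are a.s. simple, and w.h.p. at least $n^{-3d}$ apart.

**Lemma 3.1.** *Let $f$ be affine in each coordinate. W.o.p., for every $S\subset\mathbb B$ and every $V'\in[-L,L]^{\mathbb B}$ that agrees with $V$ off $S$, we have $|f(V')|\le e^{|S|L^2}|f(V)|$.*

Define
$$\Gamma_x(E)=\frac{G(0,x;E)}{G(x,x;E)},\qquad F_x(E)=-\log\Gamma_x(E)^2.$$
The function $\Gamma_x$ is a ratio of two cofactors. It does not depend on $V_x$, and it has at most $2N$ zeros and poles. Moreover $\psi_j(0)=\Gamma_x(E_j)\psi_j(x)$ whenever $\psi_j(x)\ne0$.

**Lemma 3.2.** (a) *For fixed $|E|\le L$, w.o.p. all neighbors $x,x'$ satisfy $|F_x(E)-F_{x'}(E)|\le L^3$ and $|\log|G(x,x;E)||\le2L^2$.*

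(b) *W.o.p., $w_j\ge e^{-(|x|+1)L^3}$ whenever $|E_j|\le L$ and $|\psi_j(x)|\ge1/N$.*

Both lemmas are proved in Appendix A.

### 3.2. Asymptotics of Lanczos and CGA

**Theorem 3.3.** *Let $d\ge2$. Suppose $V_0$ has a density that is bounded above and below by positive constants on $[v_-,v_+]$ and vanishes elsewhere. Let $\Sigma=[E_-,E_+]=[v_--2d,v_++2d]$. Then almost surely*
$$(b_0\cdots b_{n-1})^{1/n}\to\frac{|\Sigma|}4,\qquad \frac1n\sum_{k<n}\Big(\Big|a_k-\frac{E_++E_-}2\Big|+\Big|b_k-\frac{|\Sigma|}4\Big|\Big)\to0.$$
*If $E_->0$, the residuals of CGA for $H\mathbf x=\mathbf f_0$, started at zero, almost surely satisfy*
$$\|\mathbf r_n\|_2^{1/n}\to\frac{\sqrt{E_+}-\sqrt{E_-}}{\sqrt{E_+}+\sqrt{E_-}}.$$

*Proof.* Let $n$ run through the powers of two. Put $B=\{|x|\le n^{3/4}\}$, $s=n^{-3/2}$, and
$$\kappa=\frac1{|B|}\sum_{x\in B}\mu_x,\qquad f(E)=\frac{\kappa([E-s,E+s])}{2s}.$$
We have $f(E)\le X/|B|$, where $X=\sum_{x\in B}\operatorname{Im}G(x,x;E+is)$. Also $\sum_{x,y\in B}(\operatorname{Im}G(x,y))^2\le X/s$. Minami's estimate therefore gives $\mathbb EX^2\le C|B|^2+C|B|/s$, which is $O(|B|^2)$ because $d\ge2$. By Borel–Cantelli, a.s. $\int f^2\le L^2$ eventually.

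Let $\phi$ be a polynomial of degree at most $L^{10}$, bounded by $2$ on $\Sigma$. The variables $\phi(H)(x,x)$ have dependence range $O(L^{10})$. So $\int\phi\,d\kappa$ has variance at most $L^C/|B|$, and its mean is the integral of $\phi$ against the density of states, which is bounded.

Now approximate Lipschitz functions by Jackson's theorem. It follows that a.s. $f\,dE$ converges weakly to the density of states, and that eventually $\int_Jf\le C|J|$ for all intervals with $|J|\ge L^{-4}$. Together with the $L^2$ bound, this gives
$$\int_Jf\le C|J|^{1/4}\quad\text{for all intervals }J.\tag{3.1}$$

Let $S=\{E:K_n(E;\mu)\le\exp(n^{4/5})\}$. Since $K_n(E_j)\le1/w_j$, Lemma 3.2(b) gives $\kappa(S^c)\le1/N$. The set $S$ has at most $2n$ boundary points, so $\int_{S^c}f\le1/N+L\sqrt{4ns}\to0$.

Take any sequence of degrees $m\in[n/2,n)$, and let $\pi_m$ be the monic orthogonal polynomials. Pass to a subsequence along which their zero distributions converge to a measure $\zeta$ and $m^{-1}\log\|\pi_m\|\to\ell\in[-\infty,\infty)$. On $S$,
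$$m^{-1}\log|\pi_m|\le m^{-1}\log\|\pi_m\|+o(1).$$
Integrate this against $\phi f\mathbf 1_S$, with $\phi\ge0$ continuous. By (3.1), the logarithmic potentials of these measures converge uniformly on $\Sigma$. Hence $\int\log|E-x|\,d\zeta(x)\le\ell$ for almost every $E$ with respect to the density of states.

Under our hypothesis the density of states is positive a.e. on $\Sigma$ [HM, Corollary 1]. We may therefore integrate against the arcsine law of $\Sigma$, which gives $\ell\ge\log(|\Sigma|/4)$. Chebyshev polynomials give the reverse inequality. Since $\|\pi_m\|=b_0\cdots b_{m-1}$, the first limit follows.

This limit forces the infinite-volume measure to have support $\Sigma$, and says that it is regular. Regularity on an interval implies the stated Cesàro convergence [Si, Theorem 1.1]. It also implies that $n^{-1}\log|p_n|$ converges off $\Sigma$ to the Green's function of $\Sigma$ [ST, Theorem 3.1.1]. As $\|\mathbf r_n\|_2=1/|p_n(0)|$, the last claim follows. ∎

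## 4. Case study: The Gaussian Anderson model

**Theorem 4.1.** *Let $d\ge2$, $\lambda>0$ and $V_x\sim\mathcal N(0,\lambda^2)$. Then, in probability,*
$$\frac{a_n}{\sqrt{\log n}}\to0,\qquad \frac{b_n}{\sqrt{\log n}}\to\lambda\sqrt{\frac{d-1}2}.$$
*The event that both sequences converge to these limits has probability zero.*

From now on we multiply $H$ by $\beta=(\lambda\sqrt{2(d-1)L})^{-1}$. Then $H=\beta A+V$, where $V_x$ has density proportional to $\sqrt L\,n^{-(d-1)v^2}$, and Section 3.1 applies. W.h.p. $\max|V_x|\le1.9$ and $\|H\|\le2$. We must show that $a_n\to0$ and $b_n\to1/2$.

Fix $\sigma\in(0,1/10)$ and put
$$I=\{\sigma\le|E|\le1-\sigma\},\quad \epsilon=\frac\sigma{20d},\quad \Lambda=n^{1/2-\epsilon},\quad r=\lfloor n^{1/2-\epsilon/2}\rfloor,\quad \eta_0=n^{-4d}.$$
The degree $m$ always satisfies $|m-n|\le5$. Let $\mathfrak g$ be the Green's function of $[-1,1]$ with pole at infinity.

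### 4.1. The effective band

A *completion* is the sum of $\mu|_{[-1,1]}$ and a finitely supported measure on $\{1<|x|\le2\}$ of mass at most $N$.

**Proposition 4.2.** *The following hold w.h.p.*

(a) *$K_m(z;\mu|_{[-1,1]})\le\exp(2n\mathfrak g(z)+o(n))$ for $|z|\le4$.*

(b) *Uniformly over completions $\nu'\le\nu''$ that differ by at most $r$ point masses,*
$$\log\frac{K_m(E+i\eta_0;\nu')}{K_m(E+i\eta_0;\nu'')}\le12\Lambda$$
*outside a subset of $I$ of measure $o(1)$.*

*Proof.* See Appendix B. ∎

### 4.2. The reference measure

For $\delta>0$ put $\theta_s=\cosh(s\delta)$ and $\epsilon_s=(d-1)\sinh^2(s\delta)$. Then
$$\mathbb P(|V_x|>\theta_s)=n^{1-d-\epsilon_s+o(1)}.$$
Fix $\delta$ so small that $\epsilon_8<\epsilon$, and let $\gamma=\log(1/\beta)$. Note that $\gamma\to\infty$.

We generate $V$ from independent variables as follows. Let $\tilde V_x$ have the law of $V_x$ conditioned on $|V_x|\le\theta_1$, and let $W_x$ have the law conditioned on $|V_x|>\theta_1$. Declare $x$ a *well* with probability $q=\mathbb P(|V_x|>\theta_1)$. Set $V_x=W_x$ at wells and $V_x=\tilde V_x$ elsewhere.

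Let $\tilde H=\beta A+\tilde V$, with resolvent $\tilde G$. Let $\tilde H_y$ be $\tilde H$ with the single well $y$ inserted. It has at most one eigenvalue of modulus greater than $\theta_{3/2}$, which we denote by $\tilde E_y$.

A well $y$ is *outer* if $|\tilde E_y|>\theta_2$, and *far* if $\gamma|y|>3\delta n$. Let $H^0$ be $\tilde H$ with all wells inserted except the far ones, and let $\mu^0$ be its spectral measure at the origin. The reference measure is
$$\nu=\mu^0|_{[-\theta_2,\theta_2]}+\sum_{y\text{ outer}}\tilde w_y\delta_{\tilde E_y},\qquad \tilde w_y=\tilde G(0,y;\tilde E_y)^2.\tag{4.1}$$
A far well influences $\nu$ only through its own atom.

**Proposition 4.3.** *The following hold w.h.p.*

(a) *The restrictions of $\mu$ and $\mu^0$ to $[-\theta_2,\theta_2]$ define norms on $\mathcal P_{n+5}$ that agree up to a factor $1+O(e^{-\delta n})$.*

(b) *There are at most $n^{1-\epsilon_1}$ outer wells. Their energies $\tilde E_y$ are at distance at least $n^{-3}$ from each other and from $[-\theta_2,\theta_2]$.*

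(c) *Outside $[-\theta_2,\theta_2]$, the measure $\mu$ consists of one atom $w_y\delta_{E_y}$ for each outer well, with $|E_y-\tilde E_y|\le e^{-n^c}$ and $|\log(w_y/\tilde w_y)|\le L^6$.*

**Proposition 4.4.** *Let $1\le t\le\sqrt n$ be deterministic. Among the wells with $|\tilde E_y|\ge\theta_7$, the following hold w.h.p.*

(a) *Those with $\gamma|y|\le4\delta n$ satisfy $\vartheta_m(\tilde E_y;\nu)\ge\delta n$.*

(b) *At most $tn^{-\epsilon_1}$ satisfy $|\vartheta_m(\tilde E_y;\nu)|\le t$.*

Both propositions are proved in Appendix C.

### 4.3. Proof of Theorem 4.1

**Step 1: A chain of measures with almost the same law.** Call a well *selected* if $3\delta n<\gamma|y|\le4\delta n$ and $W_y>\theta_8$. Selected wells are far and outer.

Condition on $\tilde V$ and on all other wells. The number $M$ of selected wells is then binomial, w.h.p. with mean and variance $n^{1-\epsilon_8+o(1)}\gg r^2$. Given $M$, their positions form a uniform subset of the available sites, and their values are i.i.d.

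Remove $r$ selected atoms from $\nu$, one at a time and uniformly at random. This produces a chain $\nu_0\le\dots\le\nu_r=\nu$. For $k\le r$, the laws of $M$ and $M-k$ are uniformly $o(1)$ apart in total variation. Hence
$$\max_{k\le r}d_{\mathrm{TV}}(\operatorname{Law}\nu_k,\operatorname{Law}\nu)\to0.\tag{4.2}$$

By Propositions 4.2(b) and 4.3(a), the pair $(\nu_0,\nu_r)$ satisfies the hypothesis of Lemma 2.3 w.h.p. This remains true, uniformly, if a common outer atom is deleted from both measures.

**Step 2: Most links of the chain have a definite effect.** Write
$$\varrho_m(\nu_k)-\varrho_m(\nu_{k-1})=o_k\delta_{t_k}-\varsigma_k.$$
Here $t_k\ge\theta_8-o(1)$ is the location of the new atom, and $\varsigma_k\ge0$ has mass $o_k$. Proposition 4.4(a) and monotonicity give $o_k=1-o(1)$. We claim that w.h.p.
$$\sum_k\varsigma_k([\theta_7,2])=o(r).\tag{4.3}$$

The left side is the total occupation lost by atoms in $[\theta_7,2]$. We divide these atoms into three groups.

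- An atom with $\vartheta_m(\cdot;\nu)>rL^2$ loses at most $e^{-rL^2}$.
- An atom with $\vartheta_m(\cdot;\nu)<-rL^2$ is not selected. Apply Lemmas 2.3(a) and 2.1(b) with this atom deleted. They give $\vartheta_m(\cdot;\nu_0)\le\vartheta_m(\cdot;\nu)+CrL$, so the atom loses at most $e^{-rL^2/2}$.
- The remaining atoms number $o(r)$, by Proposition 4.4(b).

This proves (4.3). So $\varsigma_k([\theta_7,2])=o(1)$ for all but $o(r)$ indices $k$. Fix $z=E+i\eta$ with $E$ in the interior of $I$. For those indices,
$$\operatorname{Im}\Big[(t_k-z)\big(\Psi_m(z;\nu_k)-\Psi_m(z;\nu_{k-1})\big)\Big]=\eta\int\frac{x-t_k}{|x-z|^2}\,d\varsigma_k(x)\le-c\eta,$$
where $c$ is independent of $\eta$. Thus $\Delta_k\ge c\eta^2$.

**Step 3: The limits are reflectionless on $I$.** Fix $\tau$ and take $\eta$ small. By Step 2, Proposition 2.2 and Lemma 2.3(b), w.h.p. $|\mathcal B|\le(C_E\eta/\tau+o(1))r$. Averaging over $k$ and using (4.2), we obtain
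$$\limsup_{n\to\infty}\mathbb P\big(\sin\arg\mathsf m_{m-1}(E+i\eta;\nu)\le1-\tau\big)\le C_E\eta/\tau.\tag{4.4}$$

Let $k$ be one of $n-1,n,n+1$. Let $\mathsf s$ be a subsequential limit in law of the probability measures $p_k^2\,d\nu$ on $[-2,2]$. Its Stieltjes transform has the exponential Herglotz representation
$$\int\frac{d\mathsf s(x)}{x-z}=\frac1{2-z}\exp\int_{-2}^2\frac{\xi(x)}{x-z}\,dx,\qquad 0\le\xi\le1,\tag{4.5}$$
where $\pi\xi$ is the boundary value of the argument of the left side. Letting $\eta\downarrow0$ in (4.4) shows that almost surely
$$\xi=\tfrac12\quad\text{a.e. on }I.\tag{4.6}$$

**Step 4: Every outer atom is full or empty.** Recall Heine's formula for the Hankel determinant of a discrete measure:
$$D_m=\sum_{|S|=m}\ \prod_{j\in S}w_j\prod_{i<j\in S}(E_i-E_j)^2.\tag{4.7}$$
If the terms are normalized to be probabilities, the occupation of atom $j$ is the probability that $j\in S$. Moreover,
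$$b_n^2=\frac{D_{n+2}D_n}{D_{n+1}^2},\qquad a_n=\int x\,d\varrho_{n+1}-\int x\,d\varrho_n.\tag{4.8}$$

Let $\hat\mu$ be $\mu$ with each outer atom moved from $E_y$ to $\tilde E_y$. By Proposition 4.3, this changes each term of (4.7) by a factor $1+O(n^Ce^{-n^c})$. So $a_n$, $b_n$ and the $\vartheta_m$ change by $o(1)$.

By (2.1), (2.2) and Proposition 4.3, the values of $\vartheta_m$ at an outer atom for $\hat\mu$ and for $\nu$ differ by $O(L^6)$. The same is therefore true for $\mu$ and $\nu$.

Apply this comparison and Proposition 4.4(b) with $\delta/4$ in place of $\delta$, and with $t$ a small power of $n$. Since $\cosh(7\delta/4)<\theta_2$, w.h.p. every atom of $\mu$ outside $[-\theta_2,\theta_2]$ has $|\vartheta_m|\ge2n^c$. Returning to $\delta$, every outer atom has $|\vartheta_m|\ge n^c$ for both $\nu$ and $\hat\mu$, with the same sign.

Suppose one of these signs changes between the degrees $k$ and $k+1$. Then $p_k^2\,d\nu=\varrho_{k+1}-\varrho_k$ has mass $1-o(1)$ at that atom. But a point mass has $\xi\in\{0,1\}$, contrary to (4.6). Hence w.h.p. the set $\mathcal S$ of outer wells with $\vartheta_m>0$ is the same for all $n-1\le m\le n+2$. In particular, $\mathsf s$ is supported in $[-\theta_2,\theta_2]$.

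**Step 5: The coefficients of $\nu$.** We now know that $\xi=0$ to the left of $-\theta_2$, that $\xi=1$ to the right of $\theta_2$, and that $\xi=1/2$ on $I$. Thus $\xi$ is within $O(\sigma)$ in $L^1$ of the function that corresponds to the arcsine law on $[-1,1]$. The implied constants in this step are absolute.

By (4.5), the first, second and fourth moments of $\mathsf s$ are within $O(\sigma)$ of $0$, $1/2$ and $3/8$. So w.h.p. the coefficients of $\nu$ satisfy
$$a_k=O(\sigma),\qquad b_k^2+b_{k-1}^2=\tfrac12+O(\sigma)\qquad(|k-n|\le1),$$
$$(b_n^2+b_{n-1}^2)^2+b_n^2b_{n+1}^2+b_{n-1}^2b_{n-2}^2=\tfrac38+O(\sigma).$$
These give $b_n^2b_{n-1}^2=1/16+O(\sigma)$, and hence $b_n(\nu)=1/2+O(\sqrt\sigma)$.

**Step 6: Return to $\mu$.** Let $Q(x)=\prod_{y\in\mathcal S}(x-\tilde E_y)$. Consider (4.7) for $\nu$ and for $\hat\mu$, with $n\le m\le n+2$. By Step 4, the terms whose outer part is not exactly $\mathcal S$ carry a fraction $O(ne^{-n^c})$ of the sum.

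By (4.8), the coefficients $a_n,b_n$ of these two measures therefore agree, up to $o(1)$, with the coefficients of index $n-|\mathcal S|$ of
$$Q^2\mu^0|_{[-\theta_2,\theta_2]}\qquad\text{and}\qquad Q^2\mu|_{[-\theta_2,\theta_2]},$$
respectively. By Proposition 4.3(a), the orthonormal polynomials of one of these measures have Gram matrix $\mathrm{Id}+O(e^{-\delta n})$ for the other, up to degree $n+4-|\mathcal S|$. Their recurrence coefficients thus differ by $o(1)$.

Hence w.h.p. $a_n(\mu)=O(\sigma)$ and $b_n(\mu)=1/2+O(\sqrt\sigma)$. Since $\sigma$ is arbitrary, convergence in probability follows.

Finally, by Proposition 4.4(a) and Step 4, w.h.p. $\mu$ has an atom above $\theta_8-o(1)$ with occupation $1-o(1)$. Its eigenvector lies within $o(1)$ of the Krylov space, so $\|\mathcal J_n\|\ge\theta_7>1$ w.h.p. On the event that both original sequences converge, the rescaled matrices satisfy $\|\mathcal J_n\|\le1+o(1)$. That event is therefore null. ∎

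## 5. Some discussions

Both theorems apply to finite lattice matrices of size $N$, started at the center of a cube, for $n\le N^{1/d}/5$ iterations. The limits take the same form at weak and strong disorder. In particular, the leading asymptotics of the Lanczos coefficients do not detect localization.

For bounded potentials we have not removed the exceptional set of density zero. The proof of Theorem 4.1 uses $\gamma\to\infty$, which lets the Krylov space capture wells too distant to affect the band. This feature is absent in the bounded case. We have also not determined the fluctuations of the coefficients.

## Appendix A. Lower bounds on tunnelling: Proof of Lemmas 3.1 and 3.2

*Proof of Lemma 3.1.* This is an inequality of Remez type. For $|v|,|V_x|\le L$ and any $\zeta$, we have $|v-\zeta|/|V_x-\zeta|\le1+2L/|V_x-\zeta|$. The square root of the right side has mean at most $CL$. Iterating over the coordinates in $S$,
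$$\mathbb E\Big[\,|f(v_S,V_{S^c})/f(V)|^{1/2};\ \|V\|_\infty\le L\Big]\le(CL)^{|S|}.$$
The maximum over $v_S\in[-L,L]^S$ is attained at a corner. Markov's inequality and a union bound over sets and corners give a failure probability at most $\mathbb P(\|V\|_\infty>L)+\sum_{k\ge1}(2CNLe^{-L^2/2})^k$. ∎

*Proof of Lemma 3.2.* All estimates below hold w.o.p.

(a) Write $1/G(x,x)=V_x-\Sigma_x$, with $\Sigma_x$ independent of $V_x$. Wegner's estimate on $\mathbb B$ and on $\mathbb B\setminus\{x\}$ gives the bound on $G(x,x)$.

Let $S$ consist of $x$ and its neighbors. Then $G|_{S\times S}=(V_S-\Sigma)^{-1}$, where $\Sigma$ is independent of $V_S$ and $\|V_S-\Sigma\|\le Ce^{L^2}$. Since $x$ has no neighbor outside $S$, we have $\Sigma_{xx'}=-\beta$.

The $(x,x')$ cofactor is affine in each variable of $V_{S\setminus\{x,x'\}}$, with top coefficient $\pm\beta$. By Lemma 3.1 its modulus is at least $e^{-CL^2}$. The determinant is at most $e^{CL^2}$. Hence $|G(x,x')|\ge e^{-CL^2}$.

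Let $G^{[x]}$ be the resolvent with the site $x$ deleted, extended by zero. Then
$$\frac{G(0,x')}{G(0,x)}=\alpha\,(V_x-\Sigma_x)+\alpha',\qquad \alpha=\frac{G^{[x]}(0,x')}{\Gamma_x},\quad \alpha'=\frac{G(x,x')}{G(x,x)}.$$
Both $\alpha$ and $\alpha'$ are independent of $V_x$, and $|\alpha'|\ge e^{-CL^2}$. If $|\alpha|\le e^{-(C+3)L^2}$, the ratio has modulus at least $|\alpha'|/2$. Otherwise its modulus is at least $|\alpha|e^{-L^2}$, except with conditional probability $2Le^{-L^2}$. Exchanging $x$ and $x'$ completes the proof of (a).

(b) The set $\mathcal E_x=\{|E|\le L:F_x(E)>|x|L^3\}$ is independent of $V_x$. By (a) and $F_0=0$, its expected measure is $O(n^{-D})$ for every $D$. Spectral averaging gives $\mu_x(\mathcal E_x)<N^{-2}$. An eigenvalue with $|\psi_j(x)|\ge1/N$ therefore lies outside $\mathcal E_x$. Now use $w_j=e^{-F_x(E_j)}\psi_j(x)^2$. ∎

## Appendix B. The effective band: Proof of Proposition 4.2

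Put $R(E)=n^{(1+(d-1)E^2)/d}$. On $I$ we have $n^{1/d}\le R(E)\le n^{1-\sigma/2}$.

### B.1. Technical tools

The energies $|E|\ge\sigma/2$ tend to infinity in the original units. At such energies the Aizenman–Molchanov bound [AM] holds with any prescribed decay rate, so $\mathbb E|G(0,x;E)|^{1/2}\le Le^{-|x|}$. For fixed $\sigma/2\le|E|\le2$ it follows that w.o.p.
$$F_x(E)\ge2|x|-L^3\quad\text{for all }x.\tag{B.1}$$
As in Lemma 3.2(b), spectral averaging then gives, w.o.p.,
$$w_j\le e^{L^3-2|x|}\quad\text{whenever }\sigma/2\le|E_j|\le2\text{ and }|\psi_j(x)|\ge1/N.\tag{B.2}$$
The Feynman–Kac formula and Jensen's inequality give $\mathbb E\,e^{sH}(x,x)\le e^{2d\beta|s|}\,\mathbb Ee^{sV_0}$. Taking $s=\pm2(d-1)\theta L$, we get
$$\mathbb E\mu_x(|E|\ge\theta)\le n^{1+o(1)}R(\theta)^{-d}.\tag{B.3}$$

Let $\mathbb L$ be the set of points of $(3\lceil L^3\rceil\mathbb Z)^d$ with $|x|\le n$. For $x\in\mathbb L$, let $Q_x$ be the cube of radius $\lceil L^3\rceil$ about $x$. Call $x$ *quiet* if $|V_y|\le\sigma/2$ on $Q_x\setminus\{x\}$. These events are independent and have probability $1-O(n^{-c})$.

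Suppose $x$ is quiet and $|V_x|\ge3\sigma/4$. Then $H|_{Q_x}$ has exactly one eigenvalue $e_x(V_x)$ of modulus greater than $2\sigma/3$. By the Neumann series on $Q_x\setminus\{x\}$, its eigenvector is $O((C\beta)^{|y-x|})$ at $y$. This has two consequences.

- We have $e_x(v)=v+O(\beta)$ and $e_x'=1-o(1)$. So, given the potential off $\mathbb L$, the variable $e_x(V_x)$ has density $n^{1+o(1)}R(E)^{-d}$ at points within $o(1)$ of $E\in I$.
- The eigenvector is an approximate eigenvector of $H$ with error at most $e^{-3L^3}$. So $H$ has an eigenvalue $E_j$ with
$$|E_j-e_x(V_x)|\le e^{-L^3},\qquad |\psi_j(x)|\ge1/N.\tag{B.4}$$

### B.2. Bounds on the Christoffel function

*Upper bound.* Consider an interval in $I$ of length of order $n^{-1-\epsilon}$. The expected number of quiet sites with $|x|\le n^{1-6\epsilon}$ and $e_x(V_x)$ in this interval is at least $n^{d\sigma/2-(6d+1)\epsilon-o(1)}$, a positive power of $n$. By independence, (B.4) and Lemma 3.2(b), w.o.p. every interval in $I$ of length $n^{-1-\epsilon}$ contains an atom with $w_j\ge\exp(-n^{1-5\epsilon}/2)$.

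Now $K_m$ is a polynomial of degree less than $2m$ on the real line, and $K_m(E_j)\le1/w_j$. Its superlevel sets have at most $m$ components. Therefore
$$\log K_m(E;\mu|_{[-1,1]})\le n^{1-5\epsilon}/2\tag{B.5}$$
outside a subset of $I$ of measure $O(n^{-\epsilon})$.

By the classical Remez inequality, $\log K_m\le Cn\sqrt\sigma$ on all of $[-1,1]$, with $C$ absolute. This holds for every $\sigma>0$. The Bernstein–Walsh inequality now gives part (a).

*Lower bound.* We claim that w.h.p., outside a subset of $I$ of measure $o(1)$, every completion $\nu'$ satisfies
$$\log K_m(E;\nu')\ge3n^{-\epsilon}R(E).\tag{B.6}$$
Cover $I$ by finitely many sets $\{\theta+c\le|E|\le\theta+2c\}$, with $\theta\ge\sigma/2$, on which $R(E)\le n^{\epsilon/2}R(\theta)$. Fix one of them and put $h=n^{-\epsilon/2}R(\theta)$.

Call an atom *heavy* if $\theta\le|E_j|\le1$ and $w_j\ge e^{-4h}$. By (B.2), its eigenvector has at least half its mass in $\{|x|\le3h\}$. By (B.3) and Markov's inequality, w.h.p. there are at most $n^{1-\epsilon/2}$ heavy atoms.

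Put $s=hL/n$. Outside a set of measure $o(1)$, the point $E$ has at most $h/L^2$ heavy atoms within distance $s$, and none within distance $n^{-3d}$.

A Chebyshev polynomial in $(x-E)^2$ provides a polynomial $\phi$ of degree at most $n/2$ with $\phi(E)=1$. On $[-2,2]$ it satisfies $|\phi|\le1$, and $|\phi(x)|\le2e^{-cns}$ when $|x-E|\ge s$. Let $p=\phi\prod_j(x-E_j)/(E-E_j)$, the product being over the heavy atoms within distance $s$ of $E$. Then $p(E)=1$ and
$$\|p\|^2_{L^2(\nu')}\le e^{o(h)}\,CN\big(e^{-4h}+e^{-chL}\big)\le e^{-3h}.$$
This proves (B.6).

### B.3. Atoms of prescribed position and weight

Put $\ell=\Lambda/(nL^2)$.

**Lemma B.1.** *Fix $E\in I$ and $h$ with $\max(3\Lambda,n^{-\epsilon}R(E))\le h\le n^{1-5\epsilon}$. W.o.p., $\mu$ has an atom with $|E_j-E|\le\ell/4$ and $|\log w_j+h|\le\Lambda$.*

*Proof.* Let $J$ be the interval centered at $E$ of length $n^{\epsilon-1}R(E)^d/(\Lambda h^{d-1})$. Our choice of $\epsilon$ gives $n^{-C}\le|J|\le n^{-c}\ell$.

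Condition on the potential off $\mathbb L$. Call a quiet site with $|x|\le h$ *active* if $e_x(V_x)\in J$. This has conditional probability $n^{\epsilon+o(1)}/(\Lambda h^{d-1})$. So w.o.p. there are at most $\Lambda n^{-\epsilon}$ active sites.

Generate each such $V_x$ from three independent variables: an indicator of activity, a value $V_x^*$ conditioned to be active, and a value $\bar V_x$ conditioned to be inactive. Put $\bar V=V$ at all other sites, and define $\bar F_x$ using $\bar V$. Apply Lemma 3.1 to both cofactors in $\Gamma_x$, once for $V$ and once, conditionally, for $\bar V$. For each fixed $E'\in J$ this gives, w.o.p.,
$$|F_x(E')-\bar F_x(E')|\le\Lambda/10\quad\text{for all }x.\tag{B.7}$$

Consider the rays of $\mathbb L$ in the first coordinate direction that start at points with $x_1=0$ and $|x|\le h/(2L^3)$. There are at least $h^{d-1}L^{-C}$ of them. By Lemma 3.2(a) and (B.1), along each ray $F_x(E')$ starts below $h/2$, changes by at most $4L^6$ per step, and exceeds $h+\Lambda$ before $|x|$ reaches $h$.

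Each ray therefore contains $\Lambda/L^7$ consecutive points with $|F_x(E')-h|\le\Lambda/4$. W.o.p., at least half the points of every run of this length are quiet. By (B.7) and Fubini's theorem, w.o.p. at least half of all $E'\in J$ satisfy
$$\#\{x\text{ quiet}:|x|\le h,\ |\bar F_x(E')-h|\le\Lambda/2\}\ge\Lambda h^{d-1}L^{-C}.$$

This event depends only on $\bar V$. Given such a $\bar V$, the events
$$\{x\text{ is active and }|\bar F_x(e_x(V_x^*))-h|\le\Lambda/2\}$$
are independent, and their probabilities sum to at least $n^{\epsilon-o(1)}$. So w.o.p. one of them occurs.

For each $x$, the energy $E'=e_x(V_x^*)$ is conditionally independent of the functions $F_x$ and $\bar F_x$, and has density at most $n^C$. Hence w.o.p. (B.7) holds at this site and this energy, and $E'$ is at distance at least $e^{-L^2}$ from the zeros and poles of $\Gamma_x$. The eigenvalue in (B.4) then satisfies $F_x(E_j)=F_x(E')+o(1)$. Since $\log w_j=-F_x(E_j)+O(L)$, the lemma follows. ∎

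### B.4. Proof of Proposition 4.2(b)

Partition $I$ into intervals with lengths in $[\ell,2\ell]$. We may assume that Lemma B.1 holds at all their midpoints, for all admissible integers $h$. Put
$$\Theta'(E)=\log K_m(E+i\eta_0;\nu'),\qquad \Theta''(E)=\log K_m(E+i\eta_0;\nu'').$$
By Lemma 2.1(a), each of these is within $O(L)$ of a function of total variation $O(nL)$. Discard the intervals on which either one oscillates by more than $\Lambda$. Their total length is $O(1/L)$.

Discard also the intervals that contain no point with $3n^{-\epsilon}R(E)\le\Theta'(E)\le n^{1-5\epsilon}$. By (B.5), (B.6) and Lemma 2.1(b), their total length is $o(1)$.

Suppose $\Theta'-\Theta''>12\Lambda$ somewhere in a remaining interval. Then $\inf\Theta'\ge\sup\Theta''+10\Lambda$ on that interval. Put $h=\lfloor\inf\Theta'-3\Lambda\rfloor$. Since $\Theta''\ge-CL$, we have $h\ge6\Lambda$ and $\sup\Theta'\le2h$, so $h$ is admissible. Lemma B.1 supplies an atom in the interval with
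$$\log w_j+\Theta'(E_j)\ge2\Lambda,\qquad \log w_j+\Theta''(E_j)\le-5\Lambda.$$

Its occupation for $\nu''$ is at most $e^{-5\Lambda}$. By Minami's estimate we may apply Lemma 2.1(b) to $\nu'-w_j\delta_{E_j}$. This gives $\vartheta_m(E_j;\nu')\ge2\Lambda-\log(8m)$. So the atom loses occupation at least $1/2$ in passing from $\nu'$ to $\nu''$.

The total loss is at most $r$. There are thus at most $2r$ such intervals, and their total length is at most $4r\ell=o(1)$. ∎

## Appendix C. The outer atoms: Proof of Propositions 4.3 and 4.4

### C.1. Technical tools

As in Section B.1, $\tilde E_y=W_y+O(\beta)$ and $d\tilde E_y/dW_y=1-o(1)$. Given $\tilde V$ and that $y$ is a well, $\tilde E_y$ therefore has density $O(L)$. Given only $\tilde V$, its sub-probability density on $\{|E|>\theta_2\}$ is at most $n^{1-d-\epsilon_2+o(1)}$.

Put $c_0=\epsilon_1/d$. Union bounds and Chernoff's inequality show that the following hold w.h.p.

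1. Distinct wells are at distance at least $n^{c_0}$. Indeed, the expected number of closer pairs is $n^{2-d-\epsilon_1+o(1)}$.
2. The $\tilde E_y$ are at least $n^{-3}$ from each other and from $\pm\theta_2$.
3. There are at most $n^{1-\epsilon_1}$ outer wells, and every interval $J$ contains at most $L^2(1+|J|n^{1-\epsilon_1})$ of their energies.

This proves Proposition 4.3(b). We work on this event.

Let $z$ be at a fixed positive distance from $[-\theta_{3/2},\theta_{3/2}]$. The Neumann series in $\beta A$ gives $|\tilde G(x,y;z)|\le C(C\beta)^{|x-y|}$.

For real $E$ with $\theta_{3/2}\le|E|\le3$, all paths from $x$ to $y$ contribute with the same sign. The matrix of absolute values of $\tilde G(E)$ is therefore
$$\mathsf G_E=(|E-\tilde V|-\beta A)^{-1}.$$
On each of the two energy intervals, $\log\mathsf G_E(0,y)$ is convex in $E$, since every path weight is log-convex. A single shortest path gives a lower bound on $\mathsf G_E(0,y)$. Hence
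$$\log\mathsf G_E(0,y)=-\gamma|y|+O(|y|+1),\qquad |\partial_E\log\mathsf G_E(0,y)|\le C(|y|+1).\tag{C.1}$$
The second bound follows from the first by convexity, for $\theta_{7/4}\le|E|\le5/2$.

Put $U_y=W_y-\tilde V_y$ and $t_y=U_y/(1+U_y\tilde G(y,y))$. Since $t_y=U_y-U_y^2(\tilde H_y-z)^{-1}(y,y)$, we have $|t_y|\le C+C/|z-\tilde E_y|$. The last term is omitted if $\tilde E_y$ does not exist.

Let $H^{\mathcal W}$ be $\tilde H$ with a set $\mathcal W$ of wells inserted. Suppose $|z-\tilde E_y|\ge e^{-n^{c_0}}$ for all $y\in\mathcal W$. By property 1, the off-diagonal matrix $(t_y\tilde G(y,y'))_{y\ne y'}$ has row sums at most $e^{-2n^{c_0}}$. We obtain the multiple scattering expansion
$$G^{\mathcal W}(a,b)=\tilde G(a,b)+\sum_{k\ge1}(-1)^k\sum_{y_i\in\mathcal W,\ y_i\ne y_{i+1}}\tilde G(a,y_1)t_{y_1}\tilde G(y_1,y_2)\cdots t_{y_k}\tilde G(y_k,b),\tag{C.2}$$
together with
$$\frac{\det(H^{\mathcal W}-z)}{\det(\tilde H-z)}=(1+o(1))\prod_{y\in\mathcal W}\big(1+U_y\tilde G(y,y)\big).\tag{C.3}$$

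### C.2. Proof of Proposition 4.3(a)

Let $\mathcal C$ be the ellipse $\{\mathfrak g=2\delta\}$, which meets the real line at $\pm\theta_2$. On $\mathcal C$, the expansion (C.2) bounds both $G(0,y)$ and $G^0(0,y)$ by $n^C(C\beta)^{|y|}$. The resolvent identity gives
$$|G(0,0)-G^0(0,0)|\le\sum_{y\text{ far}}|G(0,y)\,U_y\,G^0(y,0)|\le e^{-6\delta n+o(n)}.$$
By Proposition 4.2(a), every real $p\in\mathcal P_{n+5}$ satisfies $|p|^2\le e^{4\delta n+o(n)}\int_{-1}^1p^2\,d\mu$ on $\mathcal C$. The claim follows by integrating $p^2\,(G(0,0)-G^0(0,0))$ over $\mathcal C$. ∎

### C.3. Proof of Proposition 4.3(c)

By (C.3) and Rouché's theorem, $H$ has exactly one eigenvalue $E_y$ within $e^{-n^{c_0}}$ of each outer $\tilde E_y$. It has no others outside $[-\theta_2,\theta_2]$. The eigenvector of $\tilde H_y$ is an approximate eigenvector of $H$ with error at most $e^{-n^{c_0}}$. By property 2, the true eigenvector has mass at least $1/2$ at $y$.

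Given all variables except $W_y$, the energy $\tilde E_y$ has density $O(L)$. So w.o.p. it is at distance at least $e^{-L^2}$ from the zeros and poles of $\Gamma_y$.

Let $G'$ be the resolvent at $E=\tilde E_y$ with all wells except $y$ inserted. By (C.2), $|G'(y,y)|\asymp1$. Since $\Gamma_y$ does not depend on $V_y$, we get $w_y\asymp G'(0,y)^2$. Write $\mathsf G=\mathsf G_E$. It remains to prove
$$e^{-L^5}\le\frac{|G'(0,y)|}{\mathsf G(0,y)}\le e^{L^5}.\tag{C.4}$$

Condition on $\tilde V$ and on the well $y$. For $x\ne y$, put $\tau_x=2\min(|t_x|,n^4)$ if $x$ is a well, and $\tau_x=0$ otherwise. These variables are independent, and $\mathbb E\tau_x\le qL^3$. For a chain $\pi=(y_1,\dots,y_k)$ of distinct sites other than $y$, put
$$X_\pi=\frac{\mathsf G(0,y_1)\,\tau_{y_1}\,\mathsf G(y_1,y_2)\cdots\tau_{y_k}\,\mathsf G(y_k,y)}{\mathsf G(0,y)}.$$
Erase loops chronologically in (C.2). The loops at each remaining well contribute a factor at most $2$. Therefore
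$$|G'(0,y)-\tilde G(0,y)|\le\mathsf G(0,y)\sum_\pi X_\pi.\tag{C.5}$$
If some further wells are removed, the same bound holds with the sum restricted to chains that avoid them.

The series $\sum_{k\ge0}n^{-k}\mathsf G^{k+1}$ equals $\mathsf G_{E'}$, where $E'$ is $E$ moved by $1/n$ toward zero. By (C.1), it follows that $\mathsf G^{k+1}(0,y)\le Cn^k\mathsf G(0,y)$. Since $d\ge2$,
$$\mathbb E\sum_{|\pi|=k}X_\pi\le C(nqL^3)^k\le n^{-k\epsilon_1/2}.\tag{C.6}$$
Markov's inequality gives the upper bound in (C.4) w.o.p. It also shows that w.o.p. the chains longer than $L$ contribute at most $1/4$.

For the lower bound we use the deletion method [JR]. Consider only chains of length at most $L$. Suppose that, for every set $S$ of at most $L^2$ wells, the chains avoiding $S$ contribute more than $1/4$. Put $j=\lfloor L\rfloor$. Choosing chains successively, we see that the sum of $X_{\pi_1}\cdots X_{\pi_j}$ over pairwise disjoint chains exceeds $4^{-j}$. By independence and (C.6), this sum has mean at most $(2n^{-\epsilon_1/2})^j$. So the supposition fails w.o.p.

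By (C.5), the removal of some set $S$ of at most $L^2$ wells thus makes the $(0,y)$ entry of the resolvent at least $\mathsf G(0,y)/2$ in modulus. Now put these wells back. By (C.3), the determinant grows by a factor at most $2C^{|S|}$. By Lemma 3.1, the $(0,y)$ cofactor shrinks by a factor at most $e^{|S|L^2}$.

Lemma 3.1 applies at the random energy $\tilde E_y$ by Fubini's theorem, because this cofactor does not involve $V_y$ and $\tilde E_y$ has conditional density $O(L)$. This proves (C.4), and a union bound over $y$ completes the proof. ∎

### C.4. Proof of Proposition 4.4

(a) In (2.1), take a Chebyshev polynomial in $x/\theta_2$ of degree $n-o(n)$, multiplied by $\prod(x-\tilde E_{y'})$ over the other outer wells. Since $\theta_7/\theta_2\ge\cosh5\delta$, properties 2 and 3 give
$$K_m(\tilde E_y;\nu-\tilde w_y\delta_{\tilde E_y})\ge e^{10\delta n-o(n)}.$$
By (C.1), $\tilde w_y\ge e^{-8\delta n-o(n)}$. This proves (a).

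(b) Wells that are not far are covered by (a). Wells with $|y|\ge n/\sqrt\gamma$ have $\vartheta_m\le-n$, by (C.1) and the bound $K_m\le e^{Cn}$ from Propositions 4.2(a) and 4.3(a).

Fix one of the remaining sites $y$. Condition on everything except $W_y$ and whether $y$ is a well. This determines the measure $\nu'$ obtained from (4.1) by omitting $y$. We may assume that $\nu'$ is supported in $[-2,2]$ and has property 3. If $y$ is an outer well, then $\vartheta_m(\tilde E_y;\nu)=\Phi(\tilde E_y)$, where
$$\Phi(E)=2\log\mathsf G_E(0,y)+\log K_m(E;\nu').$$

By symmetry it suffices to treat positive energies. Let $\theta_7\le E<E'\le2$, both at distance at least $n^{-3}$ from the zeros of $p_m(\cdot;\nu')$. This excludes a set of measure $O(n^{-2})$. By (2.3), the increment of $\log K_m$ from $E$ to $E'$ equals that of $2\log|p_m|$, up to $O(L)$. We estimate the increment of $\Phi$ in three parts.

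- Between any two zeros lies an atom. So $m-o(n)$ zeros lie to the left of $\theta_2$, and each increases $\log|p_m|$ by at least $(E'-E)/4$.
- The other zeros obey the counting bound in property 3, up to an additive $1$. Those within $2(E'-E)+1/n$ of $E$ contribute $O(L)$ each. Summing the rest dyadically, the total is $O\big(L^3(1+(E'-E)n^{1-\epsilon_1})\big)$.
- By (C.1) and $|y|=o(n)$, the term $\log\mathsf G_E(0,y)$ changes by $o(n)(E'-E)$.

Thus
$$\Phi(E')-\Phi(E)\ge cn(E'-E)-CL^3.$$
The set of energies with $|\Phi|\le t$ therefore has measure $O((t+L^3)/n)$. Multiply by the density bound $n^{1-d-\epsilon_2+o(1)}$ and sum over $y$. On the event of Section C.1, the expected number of wells counted in (b) is at most $(t+L^3)n^{-\epsilon_2+o(1)}$. Since $\epsilon_2>\epsilon_1$, Markov's inequality completes the proof. ∎
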